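\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\upshape(\arabic*)}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\N}{\mathbb N}
\newcommand{\Pj}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
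\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Not every weakly subelliptic manifold is subelliptic]{Not every weakly subelliptic manifold is subelliptic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a K\"ahler fourfold which is dominated by countably many holomorphic sprays but not by finitely many, so that weak subellipticity does not imply subellipticity.
It is the complement of a discrete set in $T\times\C^2$, where $T$ is a two-dimensional torus of algebraic dimension zero.
The obstruction is a sharp bound: a holomorphic map from a vector bundle $E\to T$ to a Euclidean space has linearly equivalent restrictions to all but at most $-\chi(T,E)$ fibers.
In contrast, we prove that weak subellipticity, subellipticity and ellipticity are equivalent for every domain $\Omega=\operatorname{int}\overline\Omega$ in a Stein manifold.
In particular, the Oka surface $\C^2\setminus\overline{\B^2}$ is not weakly subelliptic.
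Both results start from Kusakabe's method of selecting sprays by their Taylor coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Maps from Stein manifolds to a complex manifold $Y$ satisfy the Oka principle as soon as $Y$ carries enough sprays.
Here a \emph{spray} on $Y$ is a triple $(E,p,s)$, where $p:E\to Y$ is a holomorphic vector bundle and $s:E\to Y$ is a holomorphic map which sends each zero vector $0_y$ to $y$.
Gromov \cite{Gromov1989} worked with one spray, and Forstneri\v c showed that finitely many \cite{Forstneric2002}, or even countably many \cite[Section~5.6]{Forstneric2017}, serve equally well.

\begin{definition}
	\label{definition:elliptic}
	A family of sprays $(E_i,p_i,s_i)$ on $Y$ \emph{dominates} at $y\in Y$ if the subspaces $(ds_i)_{0_y}(E_{i,y})$ span $T_yY$.
	The manifold $Y$ is \emph{elliptic}, \emph{subelliptic} or \emph{weakly subelliptic} if it carries, respectively, one spray, a finite family of sprays or a countable family of sprays which dominates at every point.
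\end{definition}

Domination is an open condition, so $Y$ is weakly subelliptic exactly when each compact subset is dominated by a finite family of sprays on $Y$.
The results just quoted give the chain
\[
	\text{elliptic}\implies\text{subelliptic}\implies\text{weakly subelliptic}\implies\text{Oka}.
\]
The last implication cannot be reversed, by examples of Kusakabe \cite{Kusakabe2020}.
On the other hand, all four conditions coincide for Stein manifolds \cite{Gromov1989}, for projective manifolds \cite{Forstneric-Larusson2026}, and more generally for weakly pseudoconvex manifolds with a positive line bundle \cite{Kusakabe-Matsumura}.
The middle implication is evidently reversible for compact manifolds.
So is its analogue for algebraic sprays on algebraic varieties, where the first implication is reversible as well \cite{Kaliman-Zaidenberg2024}.
Whether every weakly subelliptic manifold is subelliptic has, to our knowledge, been open since the weaker notion was introduced; see \cite[Section~5]{Forstneric-Larusson2011} and \cite[Sections~5.6 and~6.4]{Forstneric2017} for discussions of this chain.

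We answer this question in the negative.
Recall that a very general two-dimensional complex torus has \emph{algebraic dimension zero}, that is, all its meromorphic functions are constant.

\begin{theorem}
	\label{theorem:main}
	Let $T$ be a two-dimensional complex torus of algebraic dimension zero, let $Z_1,Z_2,\ldots$ be nonempty finite subsets of $T$, and put
	\[
		Y=(T\times\C^2)\setminus\bigcup_{j\geq1}Z_j\times\{(j,0)\}.
	\]
	Then $Y$ is weakly subelliptic, and $Y$ is subelliptic if and only if the cardinalities $|Z_j|$ are bounded.
\end{theorem}

Thus any choice with $|Z_j|=j$ gives a weakly subelliptic K\"ahler fourfold which is not subelliptic.
The proof shows that $Y$ is an increasing union of subelliptic open subsets with analytic complements.
Hence subellipticity is not a Zariski local property, unlike the Oka property \cite{Kusakabe2021} and algebraic subellipticity \cite{Gromov1989}.

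The manifold $Y$ is Oka, and each of its points is dominated by finitely many globally defined sprays.
An obstruction to subellipticity must therefore measure how much a single spray can accomplish.
The following theorem provides such a measure.
We write $\chi(T,E)$ for the holomorphic Euler characteristic, which is nonpositive on the tori in question.

\begin{theorem}
	\label{theorem:rigidity}
	Let $T$ be a two-dimensional complex torus of algebraic dimension zero, $E\to T$ a holomorphic vector bundle of rank $r$, and $\delta:E\to\C^\ell$ a holomorphic map.
	Then there are a holomorphic map $F:\C^r\to\C^\ell$ and a set $S\subset T$ with
	\[
		|S|\leq-\chi(T,E)
	\]
	such that, for every $x\in T\setminus S$, we have $\delta\circ g=F$ for some linear isomorphism $g:\C^r\to E_x$.
\end{theorem}

The bound does not depend on $\delta$, and it is attained for every value of $\chi(T,E)$ (see the end of Section~\ref{section:rigidity}).
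Without the bound, statements of this type are familiar from the local homogeneity of holomorphic geometric structures in algebraic dimension zero \cite{Dumitrescu2001}.

Our second main result shows that the phenomenon in Theorem~\ref{theorem:main} cannot occur for reasonable domains in Stein manifolds.
Hartogs figures and their hulls are recalled in Section~\ref{section:preliminaries}.

\begin{theorem}
	\label{theorem:hull}
	Let $\Omega$ be a domain in a complex manifold of dimension $n\geq2$.
	Suppose that some family of sprays on $\Omega$ dominates at one point.
	Then the hull of every Hartogs figure contained in $\Omega$ is contained in $\overline\Omega$.
\end{theorem}

\begin{corollary}
	\label{corollary:applications}
	\leavevmode
	\begin{enumerate}
		\item A domain $\Omega=\operatorname{int}\overline\Omega$ in a Stein manifold is weakly subelliptic if and only if it is Oka and Stein.
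		Hence ellipticity, subellipticity and weak subellipticity are equivalent for such domains.
		\item If $n\geq2$ and $K\subset\C^n$ is a compact set with nonempty interior and connected complement, then $\C^n\setminus K$ is not weakly subelliptic.
	\end{enumerate}
\end{corollary}

With ``elliptic'' in place of ``weakly subelliptic'', the first assertion of (1) is due to Kusakabe \cite[Corollary~1.3]{Kusakabe2026}.
Andrist, Shcherbina and Wold \cite{Andrist2016} proved that the complements in (2) are not subelliptic when $n\geq3$.
They extend the spray bundles across the boundary, which is impossible in general when $n=2$.
The surface $\C^2\setminus\overline{\B^2}$ is Oka by \cite{Kusakabe2024} and not elliptic by \cite[Corollary~1.5]{Kusakabe2026}; by (2), it is not even weakly subelliptic.

\begin{problem}
	Is every weakly subelliptic domain in a Stein manifold subelliptic?
	Is there a weakly subelliptic manifold of dimension two or three which is not subelliptic?
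\end{problem}

The proofs are built on the following idea of Kusakabe \cite[Lemma~3.1]{Kusakabe2026}, which has its origin in \cite[Examples~2.9 and~2.10]{Kusakabe-Matsumura}.
The Taylor coefficients of a spray take values in a fixed vector space, whatever the spray bundle is.
Prescribing a maximal independent set of them leaves only finitely many possibilities for the others, and the symmetric functions of these possibilities are meromorphic on the base.
In Section~\ref{section:selection} we prove a version of this selection which does not require a dominating spray.

On $T$ the symmetric functions are constant, and this gives Theorem~\ref{theorem:rigidity} with some finite set $S$.
The new step is to bound $S$.
We show that the exceptional points are singularities of a single filtration of $E$, and that each of them lowers the Euler characteristic (Section~\ref{section:rigidity}).
The passage from tensors to a filtration is in the spirit of Bogomolov's theory of instability \cite{Bogomolov1979}.
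A spray on $Y$ has the same Euler characteristic on all compact fibers of $Y\to\C^2$, and so it can move points off the fiber over $(j,0)$ only while $|Z_j|$ stays below a fixed number (Section~\ref{section:main}).
For Theorem~\ref{theorem:hull}, we extend the symmetric functions to the hull, as in \cite{Kusakabe2026}, and obtain discs in $\overline\Omega$ in $n$ independent directions, one of which crosses the boundary (Section~\ref{section:hull}).

\section{Preliminaries}
\label{section:preliminaries}

All complex spaces are reduced and second countable, analytic subsets are closed, and $\N=\{1,2,\ldots\}$.
A property holds at a \emph{general} point of an irreducible space if it holds outside some nowhere dense analytic subset.

\subsection{Proper maps, roots and Hartogs figures}
We use Remmert's proper mapping theorem and the analyticity of the loci where the fiber dimension jumps; see \cite{Fischer1976}.

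\begin{lemma}
	\label{lemma:general}
	Let $g:X\to X'$ be a proper surjective holomorphic map between irreducible complex spaces, and let $A\subsetneq X$ be an analytic subset.
	Then a general point of $X'$ lies in $g(X\setminus A)$.
\end{lemma}

\begin{proof}
	Put $d=\dim X-\dim X'$, and let $A'\subset A$ be the analytic set of points at which the fiber of $g|_A$ has dimension at least $d$.
	Then $g(A')$ is analytic of dimension at most $\dim A-d<\dim X'$.
	The fibers of $g$ have dimension at least $d$ at each of their points, so a fiber contained in $A$ lies over $g(A')$.
\end{proof}

If $R$ is the largest modulus of a root of $X^c+e_1X^{c-1}+\dots+e_c$, then
\begin{equation}
	\label{equation:roots}
	|e_j|\leq(cR)^j\quad(1\leq j\leq c),\qquad R\leq2\max_j|e_j|^{1/j}.
\end{equation}

For $n\geq2$ and $0<\epsilon<1$, put
\[
	H_\epsilon=\Bigl\{y\in\D^n:|y_1|>1-\epsilon\ \text{ or }\ \max_{i\geq2}|y_i|<\epsilon\Bigr\}.
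\]
A \emph{Hartogs figure} in an $n$-dimensional manifold $M$ is the image of some $H_\epsilon$ under an open holomorphic embedding $\Phi:\D^n\to M$, and its \emph{hull} is $\Phi(\D^n)$.
Holomorphic functions extend from a Hartogs figure to its hull without increasing the supremum of the modulus.
By Levi's theorem, meromorphic functions extend as well \cite{Siu1974}.
In particular, both kinds of functions extend across isolated points in dimension at least two.
An open set in $\C^n$ is pseudoconvex if and only if it contains the hulls of all Hartogs figures which it contains \cite[Theorem~II.3.4]{Fritzsche2002}.

\subsection{Vector bundles on tori}
In this subsection, $T$ is a two-dimensional complex torus of algebraic dimension zero.
An effective divisor on a complex torus is pulled back from a quotient abelian variety, so $T$ contains no curves.
Thus every proper analytic subset of $T$ is finite.
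Since the tangent bundle of $T$ is trivial, the Riemann--Roch theorem reads
\begin{equation}
	\label{equation:RR}
	\chi(T,E)=\int_T\operatorname{ch}_2(E)
\end{equation}
for every holomorphic vector bundle $E$.
The next lemma also follows from an inequality of B\u anic\u a and Le Potier \cite{Banica1987}.

\begin{lemma}
	\label{lemma:Euler}
	Every holomorphic vector bundle $E$ on $T$ satisfies $\chi(T,E)\leq0$.
\end{lemma}

\begin{proof}
	The meromorphic sections of $E$ form a vector space of dimension at most $\rank E$ over the field of meromorphic functions, which is $\C$.
	Hence $h^0(E)\leq\rank E$, and $h^2(E)=h^0(E^*)\leq\rank E$ by Serre duality.
	So $\chi(T,E)\leq2\rank E$.
	Multiplication by $k\in\N$ is a covering $T\to T$ of degree $k^4$.
	Applying the inequality to the pullback of $E$ and using \eqref{equation:RR}, we get $k^4\chi(T,E)\leq2\rank E$ for all $k$.
\end{proof}

The following bundle comes from Serre's construction; cf.\ \cite[Chapter~I, Section~5]{Okonek1980}.

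\begin{lemma}
	\label{lemma:Serre}
	There are a holomorphic vector bundle $W$ on $T$ with $\chi(T,W)=-1$ and a morphism $\phi:W\to\cO_T$ such that $\phi_x=0$ if and only if $x=0$.
\end{lemma}

\begin{proof}
	Let $L$ be a nontrivial line bundle with $c_1(L)=0$, and let $\cI$ be the ideal sheaf of the origin.
	As $T$ has no curves, $H^0(T,L^{-1})=0$, and hence $H^2(T,L)=0$.
	The exact sequence
	\[
		\Ext^1(\cI,L)\longrightarrow H^0\bigl(T,\mathcal Ext^1(\cI,L)\bigr)\cong\C\longrightarrow H^2(T,L)
	\]
	provides an extension $0\to L\to W\to\cI\to0$ which near the origin is isomorphic to the Koszul extension $0\to\cO\to\cO^2\to\cI\to0$.
	So $W$ is locally free, and $\chi(T,W)=\chi(T,L)+\chi(T,\cI)=-1$.
	Let $\phi$ be the composition $W\to\cI\subset\cO_T$.
\end{proof}

\subsection{Affine homogeneous spaces}
We need a standard fact about linear algebraic groups; cf.\ \cite{Cline1977}.

\begin{lemma}
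	\label{lemma:flag}
	Let $G\subset\GL_r(\C)$ be an algebraic subgroup.
	There is a flag $0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_m=\C^r$ whose stabilizer $P\subset\GL_r(\C)$ contains $G$ and for which the variety $P/G$ is affine.
\end{lemma}

\begin{proof}
	Let $U$ be the unipotent radical of $G$, and define $V_i$ inductively by letting $V_i/V_{i-1}$ be the space of $U$-fixed vectors in $\C^r/V_{i-1}$.
	A unipotent group fixes a nonzero vector in every nonzero representation, so this gives a flag.
	It is $G$-invariant because $U$ is normal in $G$.
	By construction, $U$ lies in the unipotent radical $U_P$ of $P$.
	If $L_P$ is a Levi subgroup of $P$, then $P/U\cong L_P\times(U_P/U)$.
	This variety is affine, since homogeneous spaces of unipotent groups are affine.
	The reductive group $G/U$ acts freely on it from the right, so all orbits are closed and the quotient $P/G$ is affine.
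\end{proof}

\section{Finite selection of Taylor coefficients}
\label{section:selection}

Let $p:E\to D$ be a holomorphic vector bundle over a connected complex manifold of dimension $n$.
A \emph{form of degree $k\geq1$} on $E$ is a holomorphic function on $E$ which is a homogeneous polynomial of degree $k$ on each fiber.
Let $\overline E$ be the bundle of lines in $E\oplus\cO_D$, whose projection is again denoted by $p$.
We write its points as $[w:t]$, and identify $E$ with the complement of the divisor $E_\infty=\{t=0\}$.
A form $a$ extends to $\overline E$ as the meromorphic function $a(w)/t^{\deg a}$.

\begin{lemma}[Finite selection]
	\label{lemma:selection}
	Let $\cA$ be a set of forms on $E$, let $q\in\cA$ be not identically zero, and let $Q\subsetneq\overline E$ be an analytic subset containing $E_\infty$.
	There are an irreducible analytic subset $\Gamma\subset\overline E$, a dense open subset $\Gamma^\circ$ of $\Gamma$ disjoint from $Q$, and an integer $c\geq1$ with the following properties.
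	\begin{enumerate}
		\item $\Gamma^\circ$ is a connected manifold on which $q$ is a nonzero constant, and $p:\Gamma^\circ\to D$ is a submersion whose image contains a general point of $D$.
		\item For every $a\in\cA$ there is a polynomial
		\[
			P_a(y,X)=X^{c_a}+e_{a,1}(y)X^{c_a-1}+\dots+e_{a,c_a}(y),\qquad1\leq c_a\leq c,
		\]
		with meromorphic coefficients on $D$, such that for general $y\in D$ the roots of $P_a(y,\cdot)$ are exactly the values of $a$ on $\Gamma^\circ\cap E_y$.
	\end{enumerate}
\end{lemma}

The exceptional set in (2) is allowed to depend on $a$.

\begin{proof}
	\emph{Step~1: Rank.}
	The \emph{vertical rank} of a tuple $f=(f_1,\dots,f_m)$ of forms at $w\in E_y$ is the rank of the differential of $f|_{E_y}$ at $w$.
	By Euler's identity, $q$ has vertical rank one wherever $q\neq0$.
	Choose $m$ maximal such that some $f\in\cA^m$ with $f_1=q$ has vertical rank $m$ somewhere, and fix such an $f$.
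	Then $(f,a)$ has vertical rank at most $m$ everywhere, for each $a\in\cA$.

	Let $Q'\subset\overline E$ be the union of $Q$ and the set of points $[w:t]$ such that $q(w)=0$ or $f$ has vertical rank less than $m$ at $w$.
	In local trivializations these conditions are given by homogeneous polynomials in $w$, so $Q'$ is a proper analytic subset of $\overline E$.

	\emph{Step~2: The set $\Gamma$.}
	Choose $w_0\in\overline E\setminus Q'\subset E$ and put $\zeta=f(w_0)$.
	The equations
	\[
		f_i(w)=\zeta_i\,t^{\deg f_i}\qquad(1\leq i\leq m)
	\]
	define an analytic subset of $\overline E$.
	Outside $Q'$, this subset is a manifold of codimension $m$ which is submersive over $D$.
	Let $\Gamma$ be its irreducible component through $w_0$, and put $\Gamma^\circ=\Gamma\setminus Q'$.
	Then $\Gamma^\circ$ is a connected manifold, it is dense in $\Gamma$, and $q=\zeta_1\neq0$ on it.
	The proper map $p:\Gamma\to D$ is surjective, since its image is analytic and has interior points.
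	Lemma~\ref{lemma:general} now gives (1).

	\emph{Step~3: Finiteness.}
	Let $a\in\cA$.
	By Step~1, at points of $E\setminus Q'$ the differential $da$ vanishes on all vertical vectors annihilated by $df$.
	Consequently, the map $(p,a):\Gamma^\circ\to D\times\C$ has constant rank $n$.
	Moreover, $a$ is constant on $C\setminus Q'$ for each irreducible component $C$ of the algebraic set $\{f=\zeta\}\cap E_y$.
	By B\'ezout's inequality \cite[Example~12.3.1]{Fulton1998}, there are at most $c=\prod_i\deg f_i$ such components.
	Hence $a$ takes at most $c$ values on $\Gamma^\circ\cap E_y$, for every $y\in D$.

	\emph{Step~4: Meromorphic coefficients.}
	Since $a$ is meromorphic on $\overline E$, the closure $\Gamma_a$ of the graph of $a|_{\Gamma^\circ}$ in $\overline E\times\Pj^1$ is an irreducible analytic set.
	Its image $V_a$ under the proper projection to $D\times\Pj^1$ is irreducible and analytic, and it has dimension $n$ by Step~3.
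	So $V_a$ is a hypersurface which maps onto $D$ and differs from $D\times\{\infty\}$.

	Over a ball $B\subset D$, the hypersurface $V_a$ has a reduced equation which is a polynomial in the affine coordinate $X$ of $\Pj^1$ with coefficients in $\cO(B)$.
	This equation is unique up to a unit of $\cO(B)$.
	Dividing by the leading coefficient, we obtain a monic polynomial $P_a$ with meromorphic coefficients on all of $D$.
	For general $y$, its roots are simple and form the fiber of $V_a$ over $y$.
	Apply Lemma~\ref{lemma:general} to the map $\Gamma_a\to V_a$ and to the part of $\Gamma_a$ lying over $Q'$.
	It shows that $(p,a)(\Gamma^\circ)$ contains $V_a$ outside an analytic set of dimension less than $n$.
	The image of that set in $D$ is a proper analytic subset.
	So for general $y$ every root of $P_a(y,\cdot)$ is a value of $a$ on $\Gamma^\circ\cap E_y$, and $c_a\leq c$ by Step~3.
\end{proof}

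\section{Proof of Theorem~\ref{theorem:rigidity}}
\label{section:rigidity}

The map $\delta$ has a constant value $\delta_0$ on the zero section, which is compact.
If $\delta$ is constant, we take $S=\emptyset$, and the inequality holds by Lemma~\ref{lemma:Euler}.
From now on we assume that $\delta$ is not constant.
A \emph{frame} at $x\in T$ is a linear isomorphism $g:\C^r\to E_x$.

\begin{proof}[Proof of Theorem~\ref{theorem:rigidity}]
	\emph{Step~1: Normalized frames.}
	For $g\in\Hom(\C^r,E_x)$ write
	\[
		\delta(g\xi)=\delta_0+\sum_{|\alpha|\geq1}A_\alpha(g)\xi^\alpha,\qquad\xi\in\C^r.
	\]
	The components of $A_\alpha$ are forms of degree $|\alpha|$ on the bundle $\Hom(\C^r,E)\to T$.
	Apply Lemma~\ref{lemma:selection} to the set $\cA$ of all these forms, with $q$ any nonzero one, and with $Q$ the union of the divisor at infinity and the divisor of noninvertible maps.
	The coefficients $e_{a,j}$ are meromorphic on $T$, hence constant.
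	So each $a\in\cA$ maps a dense subset of the connected manifold $\Gamma^\circ$ into a finite set, and is therefore constant on $\Gamma^\circ$.
	This means that $F=\delta\circ g$ does not depend on $g\in\Gamma^\circ$.

	Call a frame $g$ \emph{normalized} if $\delta\circ g=F$.
	By Lemma~\ref{lemma:selection}\,(1), there is a finite set $\Sigma\subset T$ such that $E$ has a holomorphic family of normalized frames near each point of $T\setminus\Sigma$.
	Two normalized frames at the same point differ by an element of
	\[
		G=\{\gamma\in\GL_r(\C):F\circ\gamma=F\}.
	\]
	This is an algebraic subgroup, because the Taylor coefficients of $F\circ\gamma$ are polynomials in $\gamma$.

	\emph{Step~2: A filtration.}
	Take the flag $(V_i)$ and the group $P$ given by Lemma~\ref{lemma:flag} for $G$.
	The subspaces $g(V_i)\subset E_x$ do not depend on the normalized frame $g$, so they form holomorphic subbundles of $E$ over $T\setminus\Sigma$.

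	Each of these extends to a coherent subsheaf $\cE_i\subset E$ with torsion-free quotient.
	To see this, trivialize $E$ on a small ball around a point of $\Sigma$.
	The ratios of the Pl\"ucker coordinates of the subbundle are meromorphic on the punctured ball, hence on the ball.
	Clearing denominators gives a holomorphic multivector $\omega\not\equiv0$ which represents the subbundle at a general point, and $\cE_i$ is the kernel of $v\mapsto\omega\wedge v$.
	As $E/\cE_i$ is torsion-free, we have $\cE_{i-1}\subset\cE_i$.
	The quotients $\cQ_i=\cE_i/\cE_{i-1}$ are torsion-free as well.
	Let $S\subset\Sigma$ be the set of points at which some $\cQ_i$ is not locally free.

	\emph{Step~3: The bound.}
	On a smooth surface, the bidual $\cQ_i^{**}$ is locally free, and $\cQ_i^{**}/\cQ_i$ has finite length and is supported exactly where $\cQ_i$ is not locally free.
	Additivity of the Euler characteristic and Lemma~\ref{lemma:Euler} give
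	\[
		|S|\leq\sum_i\operatorname{length}(\cQ_i^{**}/\cQ_i)=\sum_i\chi(T,\cQ_i^{**})-\chi(T,E)\leq-\chi(T,E).
	\]

	\emph{Step~4: Removal of the remaining points.}
	Let $x_0\in\Sigma\setminus S$.
	We must find a normalized frame at $x_0$.
	All $\cQ_i$ are locally free at $x_0$, so the filtration splits there.
	Hence, on a ball $B$ with $B\cap\Sigma=\{x_0\}$, there is a holomorphic frame $e$ of $E$ which maps each $V_i$ onto the fibers of $\cE_i$.
	If $g$ is a normalized frame at $x\in B\setminus\{x_0\}$, then $e(x)^{-1}g\in P$, and the coset $e(x)^{-1}gG$ depends only on $x$.
	This defines a holomorphic map $B\setminus\{x_0\}\to P/G$.

	Since $P/G$ is a closed submanifold of a Euclidean space, the map extends holomorphically to $B$.
	The projection $P\to P/G$ is a surjective submersion, so near $x_0$ the extension lifts to a holomorphic map $\gamma$ with values in $P$.
	The frame $e(x)\gamma(x)$ is normalized for $x\neq x_0$, and by continuity also for $x=x_0$.
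\end{proof}

To see that the bound is sharp, take $N$ distinct points of $T$, and let $E$ be the direct sum of the translates to these points of the bundle $W$ of Lemma~\ref{lemma:Serre}.
Let $\delta:E\to\C^N$ be given by the translates of $\phi$.
Then $\chi(T,E)=-N$, and the linear map $\delta|_{E_x}$ has rank $N-1$ at the chosen points and rank $N$ elsewhere.

\section{Proof of Theorem~\ref{theorem:main}}
\label{section:main}

We denote points of $T\times\C^2$ by $y=(x,z)$ with $z=(z_1,z_2)$, and write $T=\C^2/\Lambda$, so that $\C^4=\C^2\times\C^2$ acts on $T\times\C^2$ by translations.
Put
\[
	d_j=(j,0),\qquad\cD=\{d_j:j\in\N\},\qquad Y_N=Y\setminus\bigcup_{|Z_j|>N}T\times\{d_j\}\quad(N\in\N).
\]
The open sets $Y_N$ increase to $Y$, and their complements in $Y$ are analytic.

\subsection{Construction of sprays}
We use shears, as in Gromov's sprays on complements of algebraic sets \cite{Gromov1989}.
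The functions which vanish on the set to be avoided are replaced by linear forms on vector bundles.

\begin{proposition}
	\label{proposition:construction}
	For every $N\in\N$ there are six sprays on $Y$ which dominate at every point of $Y_N$ and restrict to sprays on $Y_N$.
\end{proposition}

\begin{proof}
	We first work on $T\times\C$, with coordinates $(x,\lambda)$.
	By interpolation on the discrete set $\N\subset\C$, there are holomorphic maps $f_1,\dots,f_N:\C\to T$ such that
	\[
		\{f_1(j),\dots,f_N(j)\}=Z_j\qquad\text{whenever }|Z_j|\leq N.
	\]
	Let $(W_k,\phi_k)$ be the pullback of the pair $(W,\phi)$ of Lemma~\ref{lemma:Serre} by the map $(x,\lambda)\mapsto x-f_k(\lambda)$.
	Choose entire functions $h$ and $h_N$ with zero sets $\N$ and $\{j\in\N:|Z_j|>N\}$, respectively.
	On the bundle $V=(W_1\otimes\dots\otimes W_N)\oplus\cO$, consider the linear form
	\[
		\psi(w,t)=h_N(\lambda)\,(\phi_1\otimes\dots\otimes\phi_N)(w)+h(\lambda)\,t.
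	\]
	It vanishes identically on the fiber over $(x,\lambda)$ exactly when $(x,\lambda)$ lies in
	\[
		\Xi=\bigcup_{|Z_j|\leq N}Z_j\times\{j\}\ \cup\bigcup_{|Z_j|>N}T\times\{j\}.
	\]

	Choose $\theta_1,\dots,\theta_6\in\C$ linearly independent over $\mathbb Q$, and put
	\[
		v_i=(\theta_i^3,\theta_i^2)\in\C^2,\qquad u_i=(\theta_i^3,\theta_i^2,\theta_i,1)\in\C^4.
	\]
	By Vandermonde's determinant, any four of the $u_i$ are linearly independent.
	The map
	\[
		\pi_i:T\times\C^2\to T\times\C,\qquad\pi_i(x,z)=(x-z_2v_i,\ z_1-\theta_iz_2),
	\]
	is invariant under translation by $\C u_i$.
	Since $\pi_i(x,d_j)=(x,j)$, it sends the complement of $Y_N$ in $T\times\C^2$ into $\Xi$.
	Define
	\[
		E_i=(\pi_i^*V)|_Y,\qquad s_i(w)=y+\psi(w)\,u_i\quad(w\in E_{i,y}).
	\]
	If $\pi_i(y)\in\Xi$, then $s_i(E_{i,y})=\{y\}$.
	Otherwise $s_i(E_{i,y})$ lies in the fiber of $\pi_i$ through $y$, which is contained in $Y_N$, and $(ds_i)_{0_y}(E_{i,y})=\C u_i$.
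	Thus $s_i$ is a spray on $Y$ which restricts to a spray on $Y_N$.

	It remains to show that, for each $y=(x,z)\in Y_N$, we have $\pi_i(y)\notin\Xi$ for at least four indices $i$.
	If $z_2=0$, then $\pi_i(y)=(x,z_1)\notin\Xi$ for all $i$, by the definition of $Y_N$.
	Suppose that $z_2\neq0$ and that $z_1-\theta_iz_2$ is an integer for three distinct indices $i=i_1,i_2,i_3$.
	Then $(\theta_{i_1}-\theta_{i_2})/(\theta_{i_1}-\theta_{i_3})$ is rational, contrary to the choice of the $\theta_i$.
	Since $\Xi\subset T\times\N$, at most two of the points $\pi_i(y)$ lie in $\Xi$.
\end{proof}

\subsection{The obstruction}
Let $(E,p,s)$ be an arbitrary spray on $Y$.
For $z\in\C^2\setminus\cD$, the whole torus $T\times\{z\}$ lies in $Y$, and these tori are homologous to one another in $Y$.
By \eqref{equation:RR}, the integer
\[
	N(E)=-\chi\bigl(T\times\{z\},E|_{T\times\{z\}}\bigr)
\]
is therefore independent of $z\in\C^2\setminus\cD$.

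\begin{proposition}
	\label{proposition:obstruction}
	If $|Z_j|>N(E)$, then $ds_{0_y}(E_y)$ is tangent to $T\times\{d_j\}$ at every point $y\in Y\cap(T\times\{d_j\})$.
\end{proposition}

\begin{proof}
	The map $s-p:E\to T\times\C^2$ vanishes on the zero section, which is a deformation retract of $E$.
	So it lifts to a holomorphic map
	\[
		\delta=(\delta',\delta''):E\to\C^2\times\C^2
	\]
	which vanishes on the zero section.
	Thus $s(w)=(x+\delta'(w),\,z+\delta''(w))$ for $w\in E_{(x,z)}$.
	For each $z\notin\cD$, Theorem~\ref{theorem:rigidity} gives a set $S_z\subset T$ with $|S_z|\leq N(E)$ such that
	\begin{equation}
		\label{equation:image}
		\text{the set }\delta(E_{(x,z)})\subset\C^4\text{ is independent of }x\in T\setminus S_z.
	\end{equation}

	Suppose that the conclusion fails at $y_0=(x_0,d_j)$.
	Then there is a local holomorphic section $w$ of $E$ near $y_0$ such that $\tau\mapsto\delta''(\tau w(y_0))$ has nonzero derivative at $\tau=0$.
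	By the implicit function theorem, the equation
	\begin{equation}
		\label{equation:hit}
		z+\delta''\bigl(\tau w(x,z)\bigr)=d_j
	\end{equation}
	has a holomorphic solution $z=\beta(x,\tau)$ for $(x,\tau)$ near $(x_0,0)$, with $\beta(x,0)=d_j$ and $\partial_\tau\beta(x_0,0)\neq0$.
	After shrinking its domain, we may assume that $\partial_\tau\beta$ vanishes nowhere.

	Fix a small $\tau_0\neq0$ such that $z=\beta(x_0,\tau_0)\notin\cD$.
	The map $\beta$ goes from a threefold to a surface, so $\beta^{-1}(z)$ has positive dimension.
	Since $\partial_\tau\beta\neq0$, its projection to $T$ has discrete fibers, and hence infinite image.
	We may thus choose $(x,\tau)\in\beta^{-1}(z)$ with $x\notin S_z$.
	Put $(u',u'')=\delta(\tau w(x,z))$, so that $z+u''=d_j$ by \eqref{equation:hit}.

	For every $\tilde x\in T\setminus S_z$, \eqref{equation:image} provides $\tilde w\in E_{(\tilde x,z)}$ with $\delta(\tilde w)=(u',u'')$.
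	The point $s(\tilde w)=(\tilde x+u',d_j)$ belongs to $Y$, so $\tilde x+u'\notin Z_j$.
	It follows that $Z_j\subset S_z+u'$, and hence $|Z_j|\leq N(E)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
	The sprays of Proposition~\ref{proposition:construction}, for all $N\in\N$, form a countable family which dominates on $\bigcup_NY_N=Y$.
	If the $|Z_j|$ are bounded, then $Y_N=Y$ for some $N$, and six sprays suffice.
	If they are unbounded, let $(E_i,p_i,s_i)$ be any finite family of sprays on $Y$, and choose $j$ with $|Z_j|>\max_iN(E_i)$.
	By Proposition~\ref{proposition:obstruction}, the family dominates at no point of the nonempty set $(T\setminus Z_j)\times\{d_j\}\subset Y$.
\end{proof}

\section{Hartogs hulls and families of sprays}
\label{section:hull}

Let $\Omega$ be as in Theorem~\ref{theorem:hull}.
We identify the hull of the given Hartogs figure with $\D^n$ and the figure with $H=H_\epsilon$.
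Let $D$ be the connected component of $\Omega\cap\D^n$ containing $H$.

Some finite family of sprays dominates at a point of $\Omega$.
The set where it fails to dominate is a proper analytic subset of $\Omega$, so the family dominates at some $y_*\in D$.
Hence there are sprays $(E_i,p_i,s_i)$, $1\leq i\leq n$, not necessarily distinct, and vectors in the fibers $E_{i,y_*}$ whose images under the differentials form a basis of $\C^n$.
Put $E=(E_1\oplus\dots\oplus E_n)|_D$.
For $w=(w_1,\dots,w_n)\in E_y$ and small $\xi\in\C$, write
\begin{equation}
	\label{equation:Taylor}
	s_i(\xi w_i)=y+\sum_{k\geq1}A_{i,k}(w)\,\xi^k,\qquad A_{i,k}(w)\in\C^n.
\end{equation}
The components of $A_{i,k}$ are forms of degree $k$ on $E$, and
\[
	q=\det(A_{1,1},\dots,A_{n,1})
\]
is a form of degree $n$ which is not identically zero.
Let $\cA$ consist of all these forms, and fix a Hermitian metric on $E$.
By Cauchy's estimates, over each compact subset of $D$ there is a constant $C_0$ with
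\begin{equation}
	\label{equation:Cauchy}
	|a(w)|\leq(C_0|w|)^{\deg a}\qquad\text{for all }a\in\cA.
\end{equation}
Let $\Gamma$, $\Gamma^\circ$, $c$ and $P_a$ be given by Lemma~\ref{lemma:selection} with $Q=E_\infty$.

Fix $\rho$ with $1-\epsilon<\rho<1$, and choose a Hartogs figure $H'\Subset H$ whose hull is $\rho\D^n$.
Let $D'\subset D$ be the connected component of $\Omega\cap\rho\D^n$ containing $H'$.
The next lemma adapts the maximum principle argument of \cite[Lemma~4.1]{Kusakabe2026}.

\begin{lemma}
	\label{lemma:growth}
	There are a holomorphic function $h\not\equiv0$ on $\D^n$ and a constant $C$ such that
	\[
		|h(y)|^{\deg a}\,|a(w)|\leq C^{\deg a}
	\]
	for all $a\in\cA$, $y\in D'$ and $w\in\Gamma^\circ\cap E_y$.
\end{lemma}

\begin{proof}
	\emph{Step~1: Poles.}
	Let $\widetilde\Gamma\to\Gamma$ be a resolution of singularities, $\pi:\widetilde\Gamma\to D$ the resulting proper map, and $\Delta$ the pullback of the divisor $E_\infty$.
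	We regard each $a\in\cA$ as a meromorphic function on $\widetilde\Gamma$; it satisfies $P_a(\pi,a)=0$.
	Near any point, the map $\widetilde\Gamma\to\overline E$ has the form $[w:t]$ with $w$ and $t$ holomorphic, and $t$ is a local equation of $\Delta$.
	By \eqref{equation:Cauchy}, there are a neighborhood of the point and a constant $C_1$, both independent of $a$, such that
	\begin{equation}
		\label{equation:local}
		|t^{\deg a}\,a|\leq C_1^{\deg a}
	\end{equation}
	on this neighborhood.

	Only finitely many irreducible components of $\Delta$ meet the compact set $L=\pi^{-1}(\overline{H'})$.
	Let $\Delta_1,\dots,\Delta_l$ be those of them along which some element of $\cA$ has a pole, and choose $a_i\in\cA$ with a pole along $\Delta_i$.
	The restrictions to $H$ of the finitely many coefficients $e_{a_i,j}$ extend meromorphically to $\D^n$.
	Meromorphic functions on a polydisc are quotients of holomorphic ones, so these extensions have a common denominator $g\in\cO(\D^n)$, $g\not\equiv0$.
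	Over $H$, the function $(g\circ\pi)a_i$ satisfies a monic equation with holomorphic coefficients, and is therefore holomorphic.
	Hence $g\circ\pi$ vanishes on $\Delta_i\cap\pi^{-1}(H)$.

	Put $h=g^\mu$, where $\mu$ is the largest multiplicity of a $\Delta_i$ in $\Delta$; if $l=0$, put $h=1$.
	By \eqref{equation:local}, all the functions
	\[
		\hat a=(h\circ\pi)^{\deg a}\,a,\qquad a\in\cA,
	\]
	are holomorphic on one neighborhood $O$ of $L$, namely on $\pi^{-1}(H)$ minus the components of $\Delta$ which do not meet $L$.

	\emph{Step~2: Bounds over $H'$.}
	Since $t\not\equiv0$, each point of $L$ is the center of a coordinate polydisc $\Pi'\times\Pi''\Subset O$, with $\dim\Pi''=1$, such that \eqref{equation:local} holds on its closure and $t$ has no zeros on $\overline{\Pi'}\times\partial\Pi''$.
	On the latter set, $|\hat a|^{1/\deg a}$ is bounded independently of $a$.
	The maximum principle in the last variable extends this bound to the polydisc.
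	Covering $L$ by finitely many such polydiscs, we find $C_2$ with $|\hat a|\leq C_2^{\deg a}$ on $L$ for all $a\in\cA$.

	Put $\hat e_{a,j}=h^{j\deg a}e_{a,j}$.
	Lemma~\ref{lemma:selection}\,(2) and the first inequality in \eqref{equation:roots} give
	\begin{equation}
		\label{equation:symmetric}
		|\hat e_{a,j}|\leq\bigl(c\,C_2^{\deg a}\bigr)^j
	\end{equation}
	at a general point of $H'$.
	So $\hat e_{a,j}$ is holomorphic on $H'$ and satisfies \eqref{equation:symmetric} throughout $H'$.

	\emph{Step~3: Bounds over $D'$.}
	The function $\hat e_{a,j}|_{H'}$ extends holomorphically to $\rho\D^n$ with the same bound.
	As $D'$ is connected, the extension coincides with $\hat e_{a,j}$ on $D'$.
	For $y\in D'$ and $w\in\Gamma^\circ\cap E_y$, the number $h(y)^{\deg a}a(w)$ is a root of
	\[
		X^{c_a}+\hat e_{a,1}(y)X^{c_a-1}+\dots+\hat e_{a,c_a}(y).
	\]
	Indeed, this holds for general $y$, and hence for all $y$ by continuity, because $p|_{\Gamma^\circ}$ is open.
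	By the second inequality in \eqref{equation:roots}, the root has modulus at most $2c\,C_2^{\deg a}$.
	Thus $C=2cC_2$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:hull}]
	Since $\rho$ may be taken arbitrarily close to $1$, it suffices to show that $D'$ is dense in $\rho\D^n$.
	Suppose that it is not.
	The open set $R=\{y\in\rho\D^n:h(y)\neq0\}$ is connected, and it meets both $\overline{D'}$ and its complement.
	So $R\setminus\overline{D'}$ has a boundary point in $R$.
	Choose $o\in R\setminus\overline{D'}$ very close to such a point, and let $B$ be the largest open Euclidean ball centered at $o$ which misses $\overline{D'}$.
	Then $\overline B\subset R$, and there is a point $y_0\in\partial B\cap\overline{D'}$.

	By Lemma~\ref{lemma:selection}\,(1), there are $w^\nu\in\Gamma^\circ$ whose base points $y^\nu$ lie in $D'$ and tend to $y_0$.
	Since $h(y_0)\neq0$, Lemma~\ref{lemma:growth} gives a constant $C_3$ with $|A_{i,k}(w^\nu)|\leq C_3^k$ for all $i$, $k$ and all large $\nu$.
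	Hence the series
	\[
		\gamma_i^\nu(\xi)=y^\nu+\sum_{k\geq1}A_{i,k}(w^\nu)\,\xi^k
	\]
	converge on a disc about $0$ which is independent of $\nu$, and on a smaller such disc they take values in $\rho\D^n$.
	By \eqref{equation:Taylor} and the identity theorem, $\gamma_i^\nu(\xi)=s_i(\xi w_i^\nu)\in\Omega$ there.
	As the disc is connected, $\gamma_i^\nu$ takes values in $D'$.

	Passing to a subsequence, we obtain holomorphic discs $\gamma_1,\dots,\gamma_n$ in $\overline{D'}$ with $\gamma_i(0)=y_0$.
	The determinant of their derivatives at $0$ is the constant value of $q$ on $\Gamma^\circ$, which is nonzero.
	So the Hermitian product $\langle\gamma_i'(0),y_0-o\rangle$ is nonzero for some $i$.
	Since
	\[
		|\gamma_i(\xi)-o|^2=|y_0-o|^2+2\operatorname{Re}\bigl(\xi\langle\gamma_i'(0),y_0-o\rangle\bigr)+O(|\xi|^2),
	\]
	the disc $\gamma_i$ enters $B$.
	This contradicts $B\cap\overline{D'}=\emptyset$.
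\end{proof}

\section{Proof of Corollary~\ref{corollary:applications}}

\begin{proof}[Proof of (1)]
	A Stein Oka manifold is elliptic \cite{Gromov1989}, and a weakly subelliptic manifold is Oka \cite[Section~5.6]{Forstneric2017}.
	It therefore remains to show that a weakly subelliptic domain $\Omega=\operatorname{int}\overline\Omega$ is Stein.
	This is clear in dimension one.
	In higher dimensions, let $U$ be a coordinate ball, and consider a Hartogs figure of $\C^n$ contained in $\Omega\cap U$.
	Its hull lies in $U$ because the ball is pseudoconvex, and in $\overline\Omega$ by Theorem~\ref{theorem:hull}.
	Being open, the hull lies in $\operatorname{int}\overline\Omega=\Omega$.
	Thus $\Omega\cap U$ is pseudoconvex for every $U$, and a locally pseudoconvex domain in a Stein manifold is Stein \cite{Docquier1960}.
\end{proof}

\begin{proof}[Proof of (2)]
	After a dilation and a translation, $K$ lies in the ball of radius $1/8$ centered at $(0,1/2,0,\dots,0)$.
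	Then $H_{1/4}\subset\C^n\setminus K$ and $K\subset\D^n$.
	If $\C^n\setminus K$ were weakly subelliptic, Theorem~\ref{theorem:hull} would show that it is dense in $\D^n$.
	This is impossible, since $K$ has interior points.
\end{proof}

\section*{AI disclosure}
This manuscript, including its proofs, was produced by an AI system.

\end{document}
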